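\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\MSO}{\mathbf{MSO}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}

\title{The Substitution Property\\ for Monadic Predicates, by Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the \emph{substitution property} of Fijalkow and Paperman:
when a sentence of Monadic Second-Order Logic ($\MSO$) defines a regular language using arbitrary monadic predicates,
the same sentence defines it using regular predicates, which can be chosen uniform if the given ones are.
The proof translates the sentence into a finite automaton and pumps the given predicates.
One pigeonhole argument covers both the uniform and the non-uniform case.
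It replaces the choice lemma, the structure theorem for regular predicates and the automata over infinite words used in the original proof.

We derive the Straubing property for all fragments with monadic predicates,
and the characterization of regularity by the syntactical predicate.
\end{abstract}

\section{Introduction}
Over finite words, $\MSO$ with the order on positions defines exactly the regular languages.
It defines many more languages, even undecidable ones, once it is given \emph{arbitrary monadic predicates},
that is, sets of positions depending in any way on the length of the input.
Such predicates amount to an advice word that is read alongside the input.

\subsection{The Substitution Property}
Fijalkow and Paperman~\cite{FP17} proved that complicated advice is of no help in defining a regular language:
the predicates can be made regular without changing the sentence.
They showed this for non-uniform and for uniform predicates~\cite[Theorems~3 and~5]{FP17}.
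Their proof, the only one we know of, has four steps.
\begin{enumerate}
	\item The advice words under which the sentence is correct on all inputs of the matching length form a regular language.
	\item A Regular Choice Lemma, proved by constructing an $\MSO$ formula,
	shows that keeping the lexicographically least word of each length preserves regularity.
	\item A theorem of P\'eladeau and Straubing~\cite{Peladeau92,Straubing94}
	converts the selected language into local and modular predicates.
	\item The selected words need not be prefixes of one another, so the uniform case is proved separately.
	Inputs are padded to infinite words, and B\"uchi's theorem for $\MSO$ over infinite words~\cite{Buchi62} is applied.
\end{enumerate}

We keep the idea of the first step, in the form of a powerset construction,
and replace the other three by the following observation:
\begin{center}
\emph{Correct advice for a long input is obtained by pumping\\ correct advice for a short one.}
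\end{center}
There is nothing to select, since the short advice words are given.
Pumped words have the shape $x y^k z$, from which the local and modular description can be read off.
In the uniform case, the same loop yields the predicate $x y^\omega$.
The only theorem we quote is the textbook translation of $\MSO$ into automata over finite words.
The results used in the second and third steps become special cases of our argument (Section~\ref{subsec:choice}).

\subsection{Related Work}
The interest in substitution comes from circuit complexity.
Straubing~\cite{Straubing94} conjectured, for several logical fragments,
that regular numerical predicates suffice to define the regular languages of the fragment.
For monadic predicates, the first cases were settled by Straubing and Barrington~\cite{Straubing92,BS95}
with Ramsey-theoretic and algebraic tools, and substitution settles all fragments at once.
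G\"oller and Manuel~\cite[Theorem~6.10]{GM26} have recently applied it to a one-variable logic with counting.
For predicates of any arity, Krebs and Straubing~\cite{KS22} give an elementary proof for sentences without quantifier alternation.
Their method rewrites the sentence and is specific to that fragment.

The tools we use are classical.
Extracting an ultimately periodic word from a repeated state goes back to B\"uchi~\cite{Buchi62}.
Finite unions of sets $x y^* z$ are exactly the regular languages with boundedly many words of each length,
as shown by P\u{a}un and Salomaa~\cite{PS95} and by Shallit~\cite{Shallit94};
this explains the shape of our predicates, although we do not use the result.
Yamakami~\cite{Yamakami08} points out that pumping an advice word generally destroys its validity.
Here validity is preserved because the automaton we pump also keeps track of the target language, on all inputs simultaneously.

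\subsection{Outline}
Section~\ref{sec:defs} fixes the definitions.
Section~\ref{sec:substitution} contains the whole proof of the substitution property.
Section~\ref{sec:applications} derives other results of~\cite{FP17} from the same lemma.

\section{Predicates and Logic}
\label{sec:defs}
In this section, we recall the setting of~\cite{FP17}.
Alphabets are finite and non-empty, and positions are numbered from $0$.

\subsection{Predicates}
A \emph{predicate} over an alphabet $B$ is a sequence $\bP = (\bP_n)_{n \in \N}$ of words $\bP_n \in B^n$.
For $B = \set{0,1}^\ell$, this is the same as a tuple of $\ell$ monadic numerical predicates, one for each coordinate.
We call $\bP$ \emph{uniform} if the words $\bP_n$ are the prefixes of one infinite word, with which we then identify it.

Consider the following conditions on a position $i$ and a length $n > i$, where $c$, $r$ and $q \ge 1$ are constants:
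$$i = c\ ,\qquad i = n-1-c\ ,\qquad i \equiv r \bmod q\ ,\qquad n-1 \equiv r \bmod q\ .$$
The first two are \emph{local} and the last two are \emph{modular}.
We call $\bP$ \emph{regular} if, for each $b \in B$, the statement ``position $i$ of $\bP_n$ carries $b$''
is equivalent to a Boolean combination of local and modular conditions.

There are two other usual definitions: that $\bP$ is definable in $\MSO[\le]$, and that the language $\set{\bP_n \mid n \in \N}$ is regular.
Ours implies the first because each condition above is expressible in $\MSO[\le]$, and then the second by Theorem~\ref{thm:bet} below.
Hence we obtain the substitution property under all three definitions.

\subsection{Sentences and Automata}
For $u \in A^n$ and $w \in B^n$, let $u \otimes w$ be the word $(u_0,w_0) \cdots (u_{n-1},w_{n-1})$ over $A \times B$.
Let $\varphi$ be an $\MSO$ sentence using the order, the letters of $A$ and $\ell$ monadic predicate symbols, and let $B = \set{0,1}^\ell$.
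We evaluate $\varphi$ on $u \otimes w$ by reading the letters from $u$ and the predicate symbols from $w$.
Together with a predicate $\bP$ over $B$, it defines
$$L_{\varphi,\bP} = \set{u \in A^* \mid u \otimes \bP_{|u|} \models \varphi}\ .$$
Languages of this form are called \emph{advice regular}.

\begin{theorem}[B\"uchi, Elgot, Trakhtenbrot; see~\cite{Straubing94}]
\label{thm:bet}
The finite words satisfying a sentence of $\MSO[\le]$ form a regular language.
In particular, $K_\varphi = \set{u \otimes w \mid u \otimes w \models \varphi}$ is a regular language over $A \times B$.
\end{theorem}

\section{The Substitution Property}
\label{sec:substitution}
In this section, we prove the main theorem.

\begin{theorem}[Substitution Property~\cite{FP17}]
\label{thm:substitution}
Let $\varphi$ be an $\MSO$ sentence and $\bP$ a predicate such that $L_{\varphi,\bP}$ is regular.
Then $L_{\varphi,\bQ} = L_{\varphi,\bP}$ for some regular predicate $\bQ$.
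If $\bP$ is uniform, then $\bQ$ can be chosen uniform as well.
\end{theorem}

We say that a predicate $\bP$ \emph{obeys} a language $C \subseteq (A \times B)^*$ if $u \otimes \bP_{|u|} \in C$ for all $u \in A^*$.
The theorem is an instance of the following lemma, which involves no logic.

\begin{lemma}[Advice Pumping Lemma]
\label{lem:pumping}
If a predicate $\bP$ obeys a regular language $C$, then some regular predicate $\bQ$ obeys $C$.
If $\bP$ is uniform, then $\bQ$ can be chosen uniform as well.
\end{lemma}

\begin{proof}
Let $(S,s_0,\delta,F)$ be a complete deterministic automaton for $C$.
For $w \in B^*$, consider the set of states that some input reaches under the advice $w$:
$$R(w) = \set{\delta(s_0, u \otimes w) \mid u \in A^{|w|}}\ .$$
A predicate $\bQ$ obeys $C$ if, and only if, $R(\bQ_n) \subseteq F$ for all $n$.
So it suffices to make each $R(\bQ_n)$ equal to some $R(\bP_m)$.

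Let $N = 2^{|S|}$ and $m \ge N$.
Two of the $N+1$ shortest prefixes of $\bP_m$ have the same image under $R$.
We can therefore fix, for each such $m$, a factorization
$$\bP_m = xyz \quad \textrm{with} \quad 1 \le |y| \le N \quad \textrm{and} \quad R(xy) = R(x)\ .$$
For $b \in B$, the set $R(wb) = \set{\delta(s,(a,b)) \mid s \in R(w),\ a \in A}$ depends only on $R(w)$ and $b$. Hence
\begin{equation}\label{eq:pump}
R(x y^k v) = R(xv) \quad \textrm{for all } k \in \N \textrm{ and } v \in B^*\ .
\end{equation}

\smallskip\noindent\emph{The uniform case.}
Use the factorization of $\bP_N$, and let $\bQ = x y^\omega$.
A prefix of $\bQ$ is either a prefix of $x$, hence of $\bP$, or a word $x y^k v$ with $v$ a prefix of $y$.
By~\eqref{eq:pump}, the latter has the same image under $R$ as $xv$, which is a prefix of $\bP$.
So $\bQ$ obeys $C$.
It is regular, since its letter at position $i$ is determined by $i$ if $i < |x|$, and by $i \bmod |y|$ otherwise.

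\smallskip\noindent\emph{The general case.}
For $n < N$, let $\bQ_n = \bP_n$.
For $n \ge N$, let $m$ be the least integer with $m \ge N$ and $m \equiv n \bmod N!$, and use the factorization of $\bP_m$.
As $|y|$ divides $N!$, it divides $n-m \ge 0$, and we let
$$\bQ_n = x\, y^{1 + (n-m)/|y|}\, z\ .$$
This word has length $n$, and $R(\bQ_n) = R(xz) = R(\bP_m)$ by~\eqref{eq:pump}.
So $\bQ$ obeys $C$.

It remains to see that $\bQ$ is regular.
Its definition has finitely many cases, distinguished by $n \bmod N!$ and by the tests $n = e$ for $e < N$.
The test $n = e$ is the disjunction of the conditions $(i = c) \wedge (i = n-1-d)$ over $c+d = e-1$.
In each case, $\bQ_n$ is either a fixed word or a word $x y^k z$ with $x,y,z$ fixed.
The letter of $x y^k z$ at position $i$ is determined by $i$ if $i < |x|$,
by $n-1-i$ if $n-1-i < |z|$, and by $i \bmod |y|$ otherwise.
Only local and modular conditions are involved.
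\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:substitution}]
Let $L = L_{\varphi,\bP}$ and
$$C = \set{u \otimes w \mid u \otimes w \in K_\varphi \Longleftrightarrow u \in L}\ .$$
This language is recognized by the product of deterministic automata for $K_\varphi$ and for $L$.
A predicate $\bQ$ obeys $C$ if, and only if, $L_{\varphi,\bQ} = L$.
In particular $\bP$ obeys $C$, and Lemma~\ref{lem:pumping} gives the required $\bQ$.
\qed
\end{proof}

The construction is explicit.
If the automata for $K_\varphi$ and $L$ have $s$ and $t$ states, then $N = 2^{st}$,
and $\bQ$ is built from the words $\bP_m$ with $m < N + N!$, or from $\bP_N$ alone in the uniform case.
The following example shows why the general case splits the lengths into residue classes.

\begin{example}
Let $\varphi$ be the sentence $\forall x,\ \mathbf{a}(x) \Leftrightarrow P(x)$ over $A = \set{a,b}$, and let $L = (aa)^* + b(bb)^*$.
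The only predicate $\bP$ with $L_{\varphi,\bP} = L$ has $\bP_n = 1^n$ for even $n$ and $\bP_n = 0^n$ for odd $n$.
No single loop $y$ serves both parities.
\end{example}

\section{Applications}
\label{sec:applications}
In this section, we recover further known results.
None of them was used above.

\subsection{The Straubing Property}
Theorem~\ref{thm:substitution} leaves the sentence unchanged.
As observed in~\cite{FP17}, it therefore applies within every fragment.

\begin{corollary}
Let $\F$ be any set of $\MSO$ sentences.
A regular language defined by a sentence of $\F$ with arbitrary monadic predicates
is defined by a sentence of $\F$ with regular monadic predicates.
\end{corollary}

\subsection{Regular Choice and Regular Predicates}
\label{subsec:choice}
Applying Lemma~\ref{lem:pumping} to $C = \set{u \otimes w \mid w \in M}$ gives the following.

\begin{corollary}
If a regular language $M \subseteq B^*$ contains a word of every length,
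then some regular predicate $\bQ$ satisfies $\bQ_n \in M$ for all $n$.
\end{corollary}

This contains the Regular Choice Lemma~\cite[Lemma~1]{FP17}.
When $M$ has exactly one word of each length, it says that $M$ itself is described by local and modular conditions,
which is the implication of~\cite{Peladeau92,Straubing94} needed in the original proof.
Thus the argument for that implication does not require the words to be unique, and this is why the selection step can be dropped.

\subsection{The Syntactical Predicate}
Fijalkow and Paperman also characterize the regular languages among the advice regular ones through a canonical predicate.
We show that this too follows from Lemma~\ref{lem:pumping}.

Let $L = L_{\varphi,\bP}$, let $k$ be the number of states of a deterministic automaton for $K_\varphi$, and fix a total order on $A$.
For $i \le n$, two words $u,v \in A^i$ are \emph{$n$-equivalent} if $uz \in L \Leftrightarrow vz \in L$ for all $z \in A^{n-i}$.
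There are at most $k$ classes, because words that reach the same state when paired with the first $i$ letters of $\bP_n$ are $n$-equivalent.
We number the classes $1,2,\ldots$ in the lexicographic order of their least elements.

Write $[c]$ for $\set{1,\ldots,c}$.
A \emph{table} is a map $t : [c] \times A \to [d]$ with $1 \le c,d \le k$, possibly \emph{marked} with a set $T \subseteq [d]$.
The \emph{syntactical predicate} $\bP_L$ is a predicate over the finite alphabet of tables.
Position $i$ of $\bP_{L,n}$ carries the table that maps the class of $u \in A^i$ and the letter $a$ to the class of $ua$.
The last table is marked with the set of classes of $A^n$ contained in $L$.\footnote{The definition displayed in~\cite{FP17}
records only the accepting classes at the last position. We keep the last table too, as it is needed to recover $L$.}

\begin{theorem}[{\cite[Theorem~6]{FP17}}]
An advice regular language $L$ is regular exactly when its syntactical predicate $\bP_L$ is.
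\end{theorem}

\begin{proof}
Call a non-empty word of tables a \emph{diagram} if the first table has $c = 1$,
the number $d$ of each table is the number $c$ of the next, and the last table, and no other, is marked.
A diagram of length $n$ is an automaton with $n+1$ layers of states.
It reads $u \in A^n$ from the state $1$, and accepts if it ends in $T$.
We call it \emph{reduced} if:
\begin{enumerate}
	\item[(a)] in each table, when the values $t(q,a)$ are listed in the lexicographic order of $(q,a)$,
	the sequence of first occurrences is $1,2,\ldots,d$;
	\item[(b)] in each table, the rows $t(q,\cdot)$ are pairwise distinct,
	and the last layer has at most one accepting and at most one rejecting state.
\end{enumerate}
By induction from the first layer, (a) holds if, and only if, all states are reachable
and each layer is numbered in the order of the least words reaching its states.
By induction from the last layer, (b) holds if, and only if, distinct states of a layer always accept distinct sets of suffixes.
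For a diagram accepting $L \cap A^n$, the two conditions together say that the states are the $n$-equivalence classes, numbered as above.
So for $n \ge 1$, the word $\bP_{L,n}$ is the unique reduced diagram of length $n$ accepting $L \cap A^n$.

It follows that $\bP_L$ is the unique predicate obeying
$$C = \set{\varepsilon} \cup \set{u \otimes w \mid w \textrm{ is a reduced diagram, and } (w \textrm{ accepts } u \Leftrightarrow u \in L)}\ .$$
A finite automaton reading $u \otimes w$ can check that $w$ is a reduced diagram and run it on $u$.
If $L$ is regular, then $C$ is therefore regular, and Lemma~\ref{lem:pumping} and uniqueness show that $\bP_L$ is regular.

Conversely, if $\bP_L$ is regular, then so is the language $\set{\bP_{L,n} \mid n \in \N}$.
A non-deterministic automaton recognizes $L \setminus \set{\varepsilon}$
by guessing a word of this language letter by letter and running it on the input. Hence $L$ is regular.
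\qed
\end{proof}

\end{document}
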